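\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\wS}{\widetilde{\mathcal S}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf 0}
\newcommand{\sx}{\mathsf x}
\newcommand{\sk}{\mathsf k}
\newcommand{\sL}{\mathsf L}
\newcommand{\st}{\mathsf t}
\newcommand{\ro}{\operatorname{ro}}
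\newcommand{\co}{\operatorname{co}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{The regular representation of the quantum loop superalgebra of $\gl_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We let the quantum loop superalgebra of $\gl_{m|n}$, with any parity sequence, act by quantum differential operators on a polynomial superalgebra in infinitely many variables. The corresponding formal power series algebra is shown to contain the regular representation. This yields a basis indexed by periodic matrices and a formula for the product of any two basis elements. We carry the realisation over to a Lusztig form and determine exactly which of its specialisations are faithful.
\end{abstract}
\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} described quantum $\gl_n$ by a basis and rules for multiplying this basis by generators. Du and Gu \cite{DG} did the same for $U_v(\gl_{m|n})$. Du and Zhou \cite[Thm 5.3]{DZ} then recovered that description from a module: over $\Q(v)$, the regular representation of $U_v(\gl_{m|n})$ lies inside a formal power series algebra on which the generators act by differential operators. Their method has since been applied to the queer supergroup \cite{DLZ}, whose integral form is studied in \cite{CLZ}. More is known in the nonsuper case. Fu \cite{Fu} realised the Lusztig form of quantum $\gl_n$ and its specialisations at odd roots of unity, and Du and Fu realised the quantum loop algebra of $\gl_n$ \cite{DF1} and its Lusztig form \cite{DF2}.

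Do the super and the affine constructions have a common generalisation? As far as we know, this question has remained open. The proof in \cite{DF1} relies on semisimple generators, which come from matrices with arbitrarily large entries next to the diagonal. In the super case an entry in an odd position is at most $1$, so most of these generators are missing. We answer the question affirmatively by working with all root vectors instead.

We begin with the RTT presentation of the quantum loop superalgebra $U$. We then give a polynomial superalgebra $\cS$ a second product, by means of affine Hecke algebras, and express this product through differential operators (Theorem \ref{product}). From the formal power series algebra we extract a subspace $\cU$, and the main theorem (Theorem \ref{main}) identifies $\cU$ with the regular representation of $U$. The theorem of Du and Zhou is the part of this statement that concerns matrices of size $m+n$ (Remark \ref{finite}). Even for that part the result goes further: the parity sequence is arbitrary, and the formulas cover the product of \emph{any} two basis elements. In the last section we construct a Lusztig form for $U$ and show that it surjects onto the integral affine $v$-Schur superalgebras. Its realisation at $v=q$, over any field, is faithful if and only if $q$ is not a root of unity of odd order. Throughout, the central charge is trivial, as it is in \cite{DF1}.

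Several ingredients come from earlier work. The series $A(\bj)$ and the use of triangular relations go back to \cite{BLM}, and their integral versions to \cite{Fu}. Our diagrams are periodic super versions of double coset diagrams (see \cite{Br,SSW}), and the local operators attached to them are of the $q$-oscillator type familiar from vertex models (see \cite{KOS}). The commuting actions in Section 5 are those of affine Schur--Weyl duality \cite{GRV,CP,Fl}. PBW theorems for $U$ were proved in \cite{LWZ,LZ}; we include the short spanning argument that we need.

\section{The quantum loop superalgebra}

Fix $m,n\ge0$ with $N=m+n\ge1$. Let $\Z\to\Z_2$, $i\mapsto\hat i$, be any function of period $N$ which takes the value $0$ exactly $m$ times on $[1,N]$. It is \emph{standard} if it vanishes on $[1,m]$. Put
\[
\cZ=\Z[v,v^{-1}],\qquad c=v-v^{-1},\qquad v_i=v^{(-1)^{\hat i}},\qquad [a]=\frac{v^a-v^{-a}}{c},
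\]
and $[a]^!=[1]\cdots[a]$. Let $\be_i$ be the standard basis of $\Z^N$, with $i$ read modulo $N$. The symbol $\delta_P$ is $1$ if the statement $P$ holds and $0$ otherwise, and $v^*$ denotes an unspecified power of $v$.

Let $M$ be the set of matrices $A=(a_{ij})_{i,j\in\Z}$ over $\N$ which satisfy $a_{i+N,j+N}=a_{ij}$, have finitely many nonzero entries in each row, and have $a_{ij}\le1$ whenever $\hat i\ne\hat j$. Let $M^\mp\subset M$ consist of those with zero diagonal. We write $E_{ij}$ for the periodic matrix units, $O$ for the zero matrix, and $\ro(A),\co(A)\in\N^N$ for the row and column sums. We identify $\la\in\N^N$ with a diagonal matrix. Sums and products over entries run over one period; for example, $[A]^!=\prod[a_{ij}]^!$.

Let $\Omega$ be the free $\cZ$-supermodule with basis $e_a$ $(a\in\Z)$, where $e_a$ has parity $\hat a$. Let $V$ be the span of $e_1,\dots,e_N$. The operator
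\begin{equation}\label{T}
T(e_a\otimes e_b)=(-1)^{\hat a\hat b}v_a^{\delta_{a=b}}\,e_b\otimes e_a+\delta_{a>b}\,c\,e_a\otimes e_b
\end{equation}
satisfies $T-T^{-1}=c$ and the braid relation (see \cite{Mi}). Hence $\check R(u)=T+cu/(1-u)$ satisfies
\begin{equation}\label{YB}
\begin{gathered}
\check R_1(u)\check R_2(uu')\check R_1(u')=\check R_2(u')\check R_1(uu')\check R_2(u),\\
\check R(u)\check R(u^{-1})=\kappa(u):=1-c^2u/(1-u)^2.
\end{gathered}
\end{equation}
If $P$ is the super flip on $V\otimes V$, the Perk--Schultz matrix is
\[
R(z,w)=(zT-wT^{-1})P=(z-w)\check R(w/z)P.
\]
The following definition is \cite[Def.~3.1]{Zh}; see \cite{LZ} for nonstandard parities.

\begin{definition}
The \emph{quantum loop superalgebra} $U$ is the $\Q(v)$-superalgebra with generators $l^{\pm(s)}_{ij}$ $(1\le i,j\le N,\ s\ge0)$ of parity $\hat i+\hat j$ and the relations below. Here $l^\pm_{ij}(z)=\sum_s l^{\pm(s)}_{ij}z^{\pm s}$ and $L^\pm(z)=\sum l^\pm_{ij}(z)\otimes\mathsf E_{ij}$, where the $\mathsf E_{ij}$ are the matrix units of $\End V$.
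\begin{enumerate}
\item[(QL1)] $l^{+(0)}_{ji}=l^{-(0)}_{ij}=0$ for $i<j$, and $K_i:=l^{+(0)}_{ii}$ has inverse $l^{-(0)}_{ii}$.
\item[(QL2)] $R(z,w)L_1^{\epsilon}(z)L_2^{\epsilon'}(w)=L_2^{\epsilon'}(w)L_1^{\epsilon}(z)R(z,w)$ for $(\epsilon,\epsilon')=(+,+)$, $(-,-)$, $(-,+)$.
\end{enumerate}
\end{definition}

Put $z=0$ in the first relation of (QL2) and $w=0$ in the third. The diagonal entries in the corresponding tensor factor give
\begin{equation}\label{K}
K_a\,l^\pm_{ij}(z)K_a^{-1}=v_a^{\delta_{a=i}-\delta_{a=j}}\,l^\pm_{ij}(z).
\end{equation}
By (QL1), there are unique series $l'_{ij}(z)=\sum_s l'^{(s)}_{ij}z^{-s}$ with
\begin{equation}\label{inverse}
\sum_b l^-_{ba}(z)\,l'_{db}(z)=\delta_{a=d}.
\end{equation}
We define \emph{root vectors} $\ell_{hk}$, for $1\le h\le N$ and $k\in\Z\setminus\{h\}$, by
\[
\ell_{h,j+sN}=l^{+(s)}_{hj}\quad(j+sN>h),\qquad \ell_{h,j-sN}=l'^{(s)}_{hj}\quad(j-sN<h),
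\]
where $1\le j\le N$. Fix a total order on the pairs $(h,k)$ in which those with $h>k$ come first. For $A\in M^\mp$ and $\bj\in\Z^N$, put $\ell^A=\prod\ell_{hk}^{a_{hk}}$ in this order and $K^\bj=\prod K_i^{j_i}$.

\begin{lemma}\label{span}
The elements $\ell^AK^\bj$ span $U$.
\end{lemma}

\begin{proof}
The matrix $z^{-1}R(z,w)$ is invertible as a power series in $z^{-1}$ and $w$. So the mixed relation in (QL2) can be solved for $L_2^+(w)L_1^-(z)$, and every monomial can be rewritten with the generators $l^-$ to the left of the generators $l^+$.

Let $\mathcal A$ be the localisation of $\Q[v]$ at the prime $(v-1)$. Let $U^\pm_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the coefficients of $\bar l^\pm_{ij}(z)=l^\pm_{ij}(z)K_i^{\mp1}$. Grade $U$ by $\deg l^{\pm(s)}_{ij}=j-i\pm sN$. Apart from those equal to $0$ or $1$, the generators of $U^\pm_{\mathcal A}$ have degrees of sign $\pm$, with finitely many in each degree. So the homogeneous components of $U^\pm_{\mathcal A}$ are finitely generated over $\mathcal A$.

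In any one matrix entry of the $(\pm,\pm)$ relation, all terms have the same unordered pair of first indices. By \eqref{K} the factors $K_i$ therefore cancel, leaving a relation among the $\bar l^\pm_{ij}$ with coefficients in $\cZ$. At $v=1$ we have $R(z,w)=z-w$, and multiplication by $z-w$ is injective on these series. Hence $U^\pm_{\mathcal A}/(v-1)$ is supercommutative.

The algebra $U^+_{\mathcal A}$ is generated by the $\ell_{hk}K_h^{-1}$ with $h<k$. By \eqref{inverse}, the series $K_b^{-1}l'_{db}(z)$ are the entries of the inverse of the matrix $(\bar l^-_{ba}(z))_{a,b}$, whose constant term is unitriangular. So $U^-_{\mathcal A}$ is generated by the $K_k^{-1}\ell_{hk}$ with $h>k$, where $K_k$ is read modulo $N$. By Nakayama's lemma, $U^\pm_{\mathcal A}$ is spanned by the ordered monomials in these generators in which no odd generator is repeated. Now use \eqref{K}.
\end{proof}

\section{The polynomial superalgebra $\cS$ and differential operators}

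Let $\cS$ be the free supercommutative $\Q(v)$-algebra on the variables $X_{ij}=X_{i+N,j+N}$ $(i,j\in\Z)$, where $X_{ij}$ has parity $\hat i+\hat j$. It has the basis
\[
X^{[A]}=\frac1{[A]^!}\prod_{1\le i\le N,\ j\in\Z}X_{ij}^{a_{ij}}\qquad(A\in M),
\]
with the factors in lexicographic order. Write $\cS(r)$ for the component of degree $r$, and $\cS(r)_\cZ$ for the $\cZ$-span of its basis elements. Let $\epsilon_{ij}(A)$ be the sign acquired by $X_{ij}$ in passing the factors of $X^{[A]}$ that precede it in this order. The quantum derivative is
\[
\mathcal D_{ij}X^{[A]}=\delta_{a_{ij}>0}\,\epsilon_{ij}(A)X^{[A-E_{ij}]}.
\]
With $\sigma^\pm_{ij}(A)=\sum_{\pm(t-j)>0}a_{it}$, define
\[
\sx^\pm_{ij}X^{[A]}=v_i^{\sigma^\pm_{ij}(A)}X_{ij}X^{[A]},\qquad
\partial^\pm_{ij}X^{[A]}=v_i^{-\sigma^\pm_{ij}(A)}\mathcal D_{ij}X^{[A]},\qquad
\sk_{ij}X^{[A]}=v_j^{a_{ij}}X^{[A]},
\]
and
\[
\sL^\pm_i(b,a)=\begin{cases}\sk_{ia},&\text{if }b=a;\\
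(1-v_i^{-2})\,\partial^\pm_{ib}\,\sx^\pm_{ia},&\text{if }\pm(b-a)>0;\\
0,&\text{otherwise.}\end{cases}
\]

We next construct a second product on $\cS$. The extended affine Hecke algebra $H=H_r$ over $\cZ$ has generators $T_1,\dots,T_{r-1},\rho^{\pm1}$. Its relations are the braid relations, $T_s-T_s^{-1}=c$, $\rho T_s=T_{s+1}\rho$ and $\rho^2T_{r-1}=T_1\rho^2$. It has a basis $T_x$ indexed by the extended affine symmetric group. We take $H_0=\cZ$.

The algebra $H$ acts on $\Omega^{\otimes r}$, whose basis elements $e_\bw$ are indexed by words $\bw\in\Z^r$. The generator $T_s$ acts by \eqref{T} on the factors $s,s+1$. The generator $\rho$ moves the last factor to the front, with the usual super sign, and lowers its index by $N$. The relations involving $\rho$ hold because \eqref{T} is even and invariant under translation by $N$.

To keep track of signs, we attach a \emph{label} $k_s\in\Z$ to each tensor position and set
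\begin{equation}\label{label}
\theta_{k_1w_1}\otimes\cdots\otimes\theta_{k_rw_r}=(-1)^{\sum_{s<t}(\hat k_s+\hat w_s)\hat k_t}\,e_\bw .
\end{equation}
The symbol $\theta_{ka}$ has parity $\hat k+\hat a$. Substituting \eqref{label} shows that the following three moves are $T_s$, $\rho$ and $1$ respectively, up to a sign depending only on the labels.
\begin{enumerate}
\item[(M1)] On two adjacent factors, $(-1)^{\hat k\hat k'}T_s$ sends $\theta_{ka}\otimes\theta_{k'b}$ to
\[
(-1)^{(\hat k+\hat a)(\hat k'+\hat b)}v_a^{\delta_{a=b}}\,\theta_{k'b}\otimes\theta_{ka}
+\delta_{a>b}(-1)^{\hat k\hat k'+\hat a(\hat k+\hat k')}c\,\theta_{k'a}\otimes\theta_{kb}.
\]
\item[(M2)] Move the last symbol to the front, with the super sign, and lower both of its indices by $N$.
\item[(M3)] Change one label $k$ to $h$ and multiply by $(-1)^{(\hat h+\hat k)\pi}$, where $\pi$ is the total parity of the preceding symbols.
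\end{enumerate}

Consider a block of $d$ consecutive positions with label $i$. On it put $\tau_s=(-1)^{\hat i}T_s$ and
\[
\Sigma_d=v_i^{-d(d-1)/2}\sum_{x\in\mathfrak S_d}v_i^{|x|}\tau_x,
\]
where $|x|$ is the length. Then $\tau_s\Sigma_d=\Sigma_d\tau_s=v_i\Sigma_d$. For a basis monomial $G=\prod_jX_{ij}^{a_j}/[a_j]^!$ of degree $d$, define
\[
\gamma_i(G)=\sum_\bw\operatorname{sgn}(\bw)\,v_i^{-\operatorname{asc}(\bw)}\,\theta_{iw_1}\otimes\cdots\otimes\theta_{iw_d}.
\]
The sum is over the words in which each $j$ occurs $a_j$ times, and $\operatorname{sgn}(\bw)$ is the sign that puts $X_{iw_1}\cdots X_{iw_d}$ in order. We write $\operatorname{asc}(\bw)$ and $\operatorname{inv}(\bw)$ for the numbers of pairs $s<t$ with $w_s<w_t$ and with $w_s>w_t$. Extending $\gamma_i$ linearly, we have
\begin{equation}\label{sym}
\Sigma_d(\theta_{iw_1}\otimes\cdots\otimes\theta_{iw_d})=v_i^{\operatorname{inv}(\bw)}\,\gamma_i(X_{iw_1}\cdots X_{iw_d}).
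\end{equation}
Indeed, $\Sigma_d\tau_s=v_i\Sigma_d$ reduces this to weakly increasing $\bw$. If an odd symbol is repeated, both sides vanish, since $\tau_s$ acts on two equal odd symbols by $-v_i^{-1}$. Otherwise the stabiliser of $\bw$ contributes $\prod_jv_i^{a_j(a_j-1)/2}[a_j]^!$, and the shortest coset representatives produce each rearrangement $\bw'$ with coefficient $\operatorname{sgn}(\bw')v_i^{\operatorname{inv}(\bw')}$. It remains to use $\operatorname{inv}+\operatorname{asc}+\sum_j\binom{a_j}2=\binom d2$.

If $X^{[A]}=G_1\cdots G_N$ is the factorisation by rows, put
\[
\gamma(X^{[A]})=\gamma_1(G_1)\otimes\cdots\otimes\gamma_N(G_N).
\]
In particular, $e_\la:=\gamma(X^{[\la]})$ is the basis element of the word $\bi_\la=1^{\la_1}\cdots N^{\la_N}$.

\begin{lemma}\label{schur}
For each $X^{[A]}\in\cS(r)$ there is a unique $H$-endomorphism of $\Omega^{\otimes r}$ sending $e_\la$ to $\delta_{\la=\ro(A)}\gamma(X^{[A]})$ for all $\la\in\N^N$ of sum $r$. These endomorphisms form a $\cZ$-basis of $\End_H(\Omega^{\otimes r})$.
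\end{lemma}

\begin{proof}
Extend words to $\Z$ by $w_{s+r}=w_s+N$. Each orbit of the extended affine symmetric group then contains exactly one $\bi_\la$, and its stabiliser is the Young subgroup $\mathfrak S_\la$. Let $x$ be shortest in $x\mathfrak S_\la$. Each simple reflection in a reduced expression of $x$ interchanges two letters standing in strictly increasing order, so $T_xe_\la=\pm e_{x\bi_\la}$. Hence $\Omega^{\otimes r}=\bigoplus_\la He_\la$, and $He_\la$ is induced from the module $\cZ e_\la$ of the parabolic subalgebra.

An $H$-map on $He_\la$ is therefore the same as a vector on which $\tau_s=v_i$ within the $i$th block, for all $i$. By (M1), such a vector is determined by its coefficients at the words that are weakly decreasing in each block, and these coefficients vanish when an odd symbol is repeated in a block. By \eqref{sym}, each $\gamma(X^{[A]})$ with $\ro(A)=\la$ is such a vector. It involves exactly one of these words, with coefficient $\pm1$, and every such word without a repeated odd symbol arises once.
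\end{proof}

We identify $X^{[A]}$ with this endomorphism, acting on the \emph{right}, and denote the resulting product by $\circ$. Thus $(\cS(r)_\cZ,\circ)$ is the \emph{affine $v$-Schur superalgebra}. Elements of different degrees have product zero. The $X^{[\la]}$ are orthogonal idempotents, and $X^{[A]}=X^{[\ro(A)]}\circ X^{[A]}\circ X^{[\co(A)]}$.

Let $B\in M^\mp$. A \emph{diagram} $\Gamma$ of $B$ lies in the strip $\mathbb R\times[0,1]$. It consists of the \emph{posts} $\{i\}\times[0,1]$ and, for all $h,k\in\Z$, of $b_{hk}$ ascending arcs, called \emph{strings}, that start on post $k$ and end on post $h$. We require the following.
\begin{itemize}
\item The diagram is invariant under translation by $N$.
\item A string crosses once each post strictly between its ends, and otherwise meets posts only at its ends.
\item Strings from $k$ to $h$ and from $k'$ to $h'$ cross once if $(k-k')(h-h')<0$, and are disjoint otherwise.
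\item Modulo translation, the \emph{events} (starts, crossings of two lines, and ends) have distinct heights. All starts come first and all ends come last.
\end{itemize}
One obtains a diagram by joining $(k,0)$ to $(h,1)$ by segments and perturbing.

For a string $\omega$ from $k$ to $h$, adjoin supercommuting variables $Z^\omega_a=Z^{\omega+N}_{a+N}$ $(a\in\Z)$ of parity $\hat k+\hat a$. They supercommute with the operators above. Let $\pm$ be the sign of $k-h$, and let $F$ be free of the variables $Z$ of the strings concerned. We attach an operator to each event:
\begin{align*}
\text{$\omega$ starts:}&\quad F\mapsto\textstyle\sum_aZ^\omega_a\,\partial^\pm_{ka}F,\\
\text{$\omega$ crosses post $i$:}&\quad Z^\omega_aF\mapsto\textstyle\sum_bZ^\omega_b\,\sL^\pm_i(b,a)F,\\
\text{$\omega$ crosses $\omega'$:}&\quad Z^\omega_aZ^{\omega'}_bF\mapsto v_a^{\delta_{a=b}}Z^\omega_aZ^{\omega'}_bF
+\delta_{a>b}(-1)^{\hat k\hat k'+\hat a(\hat k+\hat k')}c\,Z^{\omega'}_aZ^\omega_bF,\\
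\text{$\omega$ ends:}&\quad Z^\omega_aF\mapsto\sx^\pm_{ha}F.
\end{align*}
In the third line, $\omega'$ starts on post $k'$ and lies to the right of $\omega$ just below the crossing. Let $D_\Gamma\colon\cS\to\cS$ be the composite of these operators, applied from bottom to top with one event from each translation class. If the strings end in the order $k_1\to h_1,\dots,k_p\to h_p$, define the sign $\epsilon_\Gamma$ by
\[
X_{h_pk_p}\cdots X_{h_1k_1}=\epsilon_\Gamma[B]^!X^{[B]}.
\]

\begin{theorem}\label{product}
For $B\in M^\mp$, any diagram $\Gamma$ of $B$, and $F\in\cS$,
\[
\sum_{\mu\in\N^N}X^{[B+\mu]}\circ F=\frac{\epsilon_\Gamma}{[B]^!}\,D_\Gamma F.
\]
For $B=E_{hk}$ with $k=h\pm p$ and $p>0$, the operator on the right is
\begin{equation}\label{Dhk}
D_{hk}=\sum_{j_1,\dots,j_p\in\Z}\sx^\pm_{h,j_1}\,\sL^\pm_{h\pm1}(j_1,j_2)\cdots\sL^\pm_{k\mp1}(j_{p-1},j_p)\,\partial^\pm_{k,j_p}.
\end{equation}
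\end{theorem}

\begin{proof}
Let $F=X^{[A]}$ and $\la=\ro(A)$. We may assume that $\la\ge\co(B)$ componentwise, since otherwise both sides vanish. We first find $\eta\in H$, depending on $\Gamma$ and $\la$ but not on $A$, such that
\begin{equation}\label{eta}
\gamma(D_\Gamma F)=\eta\,\gamma(F).
\end{equation}

At a height between two events, choose a window of width $N$ and read its lines from left to right. We consider tensors having a block $\gamma_i(G)$ for post $i$, and one symbol $\theta_{ka}$ for a string $\omega$ that started on post $k$. We \emph{record} such a tensor as the product, in the same order, of the polynomials $G$ and the variables $Z^\omega_a$. The record determines the tensor. Moving the window by (M2) leaves the record unchanged, so each event may be assumed to lie inside the window. We treat the four kinds of event in turn.

\emph{A start.} Collect the terms of $\gamma_k(G)$ according to the first letter $a$. That letter forms an ascent with each larger letter, so
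\[
\gamma_k(G)=\sum_a\theta_{ka}\otimes\gamma_k(\partial^+_{ka}G).
\]
Collecting according to the last letter gives the record $\sum_aZ^\omega_a\partial^-_{ka}G$. The tensor itself is unchanged in both cases.

\emph{An end.} Change the label of the string to $h$ by (M3). If the string arrives from the right, apply the sum $\Sigma'\in H$ over coset representatives for which $\Sigma'(\Sigma_d\otimes1)=\Sigma_{d+1}$. The new letter $a$ forms an inversion with each larger letter of the block. So, by \eqref{sym}, the effect on the record is $Z^\omega_aG\mapsto\sx^+_{ha}G$. If the string arrives from the left, use $1\otimes\Sigma_d$ instead and obtain $\sx^-_{ha}$.

\emph{A crossing of two strings.} Apply (M1). Its effect on the record is the stated operator.

\emph{A crossing of a string and post $i$.} Apply (M1) once for each position of the block. By the braid relations the composite intertwines the symmetrisers $\Sigma_d$ on the two sides. We may thus evaluate it on a weakly increasing word and read off the result from \eqref{sym}. Let $j$ occur $g_j$ times in this word, let $G=\prod_jX_{ij}^{g_j}$, and let the string carry the letter $a$.

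Suppose that the string moves to the left. Taking the first term of (M1) at every step gives $v_a^{g_a}Z^\omega_aG$. The second term can be taken only at a letter $b>a$. It can be taken only once, because the string then carries $b$ and the remaining letters are at most $b$. If it is taken at the $t$th occurrence of $b$ from the left, the remaining crossings contribute $v_b^{t-1}$, and \eqref{sym} contributes $v_i^{t-1+\sum_{a<j<b}g_j}$. Since $v_b=v_i$ whenever $g_b>1$, the sum over $t$ is
\[
[g_b]\,v_i^{-1+\sum_{a<j\le b}g_j}.
\]
In the record, the second term of (M1) replaces $Z^\omega_aX_{ib}$ by
\[
(-1)^{\hat a\hat b+\hat a\hat i+\hat b\hat i}c\,Z^\omega_bX_{ia}=(-1)^{(\hat i+\hat a)(\hat i+\hat b)}(v_i-v_i^{-1})Z^\omega_bX_{ia}.
\]
The total contribution of $b$ is therefore
\[
(1-v_i^{-2})\,v_i^{\sum_{a<j\le b}g_j}Z^\omega_b\,\mathcal D_{ib}(X_{ia}G)=Z^\omega_b\,\sL^+_i(b,a)G.
\]
If the string moves to the right, the second term is taken at a letter $b<a$ and makes the same replacement. Counting occurrences from the right gives the factor $[g_b]v_i^{-1+\sum_{b\le j<a}g_j}$, and we obtain $\sL^-_i(b,a)$.

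This proves \eqref{eta}. Since $\gamma(F)=e_\la F$, it follows that
\[
\gamma(D_\Gamma F)=(\eta e_\la)F=\gamma(D_\Gamma X^{[\la]})F,
\]
that is, $D_\Gamma F=(D_\Gamma X^{[\la]})\circ F$.

It remains to compute $D_\Gamma X^{[\la]}$. A string starting on post $k$ receives the letter $k$, with coefficient $1$, and post $i$ carries only the letter $i$. At every crossing the line coming from the left then carries the strictly smaller letter. So all crossings act as the identity. The strings that end on post $h$ from the right do not cross one another, so they end in weakly increasing order of their letters. Those from the left end in weakly decreasing order. Hence each end is plain multiplication by some $X_{hk}$, and
\[
D_\Gamma X^{[\la]}=X_{h_pk_p}\cdots X_{h_1k_1}X^{[\la-\co(B)]}=\epsilon_\Gamma[B]^!X^{[B+\la-\co(B)]}.
\]
This proves the formula. In a diagram of $E_{hk}$ no two strings cross, which gives \eqref{Dhk}.
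\end{proof}

\section{The formal power series algebra $\wS$}

Put $\wS=\prod_{r\ge0}\cS(r)$ and $\wS_\cZ=\prod_{r\ge0}\cS(r)_\cZ$. Both are algebras under $\circ$, and the differential operators extend to $\wS$. Let $\cF$ be the $\Q(v)$-algebra of Laurent polynomials in the functions $\chi_i(\la)=v_i^{\la_i}$ on $\Z^N$. Write $\chi^\bj=\prod\chi_i^{j_i}$ and $f^\mu(\la)=f(\la+\mu)$. For $A\in M^\mp$, $f\in\cF$ and $\bj\in\Z^N$, define
\[
A(f)=\sum_{\la\in\N^N}f(\la)X^{[A+\la]},\qquad A(\bj)=A(\chi^\bj).
\]
We put $A(f)=0$ if $A\notin M$. Let $\cU$ be the span of these series. The element $O(\bz)$ is the identity of $(\wS,\circ)$.

\begin{theorem}\label{mult}
The space $\cU$ is a subalgebra of $(\wS,\circ)$ with basis $\{A(\bj)\mid A\in M^\mp,\ \bj\in\Z^N\}$. For any diagram $\Gamma$ of $B$, its product is given by
\begin{equation}\label{BA}
\begin{gathered}
O(g)\circ A(f)=A(g^{\ro(A)}f),\\
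B(g)\circ A(f)=\frac{\epsilon_\Gamma}{[B]^!}\,O(g^{-\ro(B)})\circ D_\Gamma A(f).
\end{gathered}
\end{equation}
The operators in $D_\Gamma$ act as follows, where $\sigma=\sigma^\pm_{ij}(A)$. For $j\ne i$, with $\delta=\delta_{\pm(i-j)>0}$,
\begin{equation}\label{off}
\begin{aligned}
\sx^\pm_{ij}A(f)&=\epsilon_{ij}(A)\,v_i^\sigma[a_{ij}+1]\,(A+E_{ij})(\chi_i^{\delta}f),\\
\partial^\pm_{ij}A(f)&=\epsilon_{ij}(A)\,v_i^{-\sigma}(A-E_{ij})(\chi_i^{-\delta}f),\qquad \sk_{ij}A(f)=v_j^{a_{ij}}A(f).
\end{aligned}
\end{equation}
For $j=i$,
\begin{equation}\label{on}
\begin{aligned}
\sx^\pm_{ii}A(f)&=v_i^\sigma A\Big(\frac{\chi_i-\chi_i^{-1}}{v_i-v_i^{-1}}\,f^{-\be_i}\Big),\\
\partial^\pm_{ii}A(f)&=v_i^{-\sigma}A(f^{\be_i}),\qquad \sk_{ii}A(f)=A(\chi_if).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
The characters $\chi^\bj$ of $\N^N$ are distinct, hence linearly independent. This gives the basis. The first formula in \eqref{BA} follows from the action of the idempotents, and the second then follows from Theorem \ref{product}.

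The diagonal variables are even, so $\epsilon_{ij}(A+\la)=\epsilon_{ij}(A)$. Also $\sigma^\pm_{ij}(A+\la)=\sigma+\delta\la_i$. These two facts give \eqref{off}. For \eqref{on}, use $X_{ii}X^{[A+\la]}=[\la_i+1]X^{[A+\la+\be_i]}$ and replace $\la$ by $\la-\be_i$. The terms with $\la_i=0$ may be added to the new sum, because $[0]=0$. The other two formulas in \eqref{on} are immediate.

Finally, $\partial^\pm_{ij}A(f)=0$ unless $j=i$ or $a_{ij}>0$. So each event produces finitely many terms, and $D_\Gamma A(f)\in\cU$.
\end{proof}

For $A\in M^\mp$, put
\[
\|A\|=\Big(\sum|i-j|\,a_{ij},\ -\sum(i-j)^2a_{ij}\Big)\in\Z^2,
\]
and order $\Z^2$ lexicographically. This quantity is additive in $A$, and only finitely many matrices lie below a given value. Let $\cU_{\le d}$ (resp., $\cU_{<d}$) be the span of the $A(f)$ with $\|A\|\le d$ (resp., $\|A\|<d$). Let $\mathfrak m^A$ be the $\circ$-product of the powers $E_{hk}(\bz)^{a_{hk}}$, in the order fixed in Section 2.

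\begin{lemma}\label{tri}
For $A\in M^\mp$ and $f\in\cF$,
\begin{equation}\label{lead}
\mathfrak m^A\circ O(f)\equiv\pm v^*[A]^!\,A(f^{\co(A)})\pmod{\cU_{<\|A\|}}.
\end{equation}
The elements $\mathfrak m^A\circ O(\bj)$ form a basis of $\cU$, and $\cU_{\le d}\circ\cU_{\le d'}\subseteq\cU_{\le d+d'}$.
\end{lemma}

\begin{proof}
Let $k=h\pm p$ with $p>0$, and apply a nonzero term of \eqref{Dhk} to $A(f)$. Off the diagonal, it adds to $A$ the matrix
\[
\sum_{t=1}^p\big(E_{h\pm(t-1),\,j_t}-E_{h\pm t,\,j_t}\big).
\]
Put $d_t=\pm(j_t-h)-t+1$. The definition of $\sL^\pm_i$ forces $d_1>\dots>d_p$. The change in $\|A\|$ is
\[
\Big(\sum_t\big(|d_t|-|d_t-1|\big),\ -\sum_t(2d_t-1)\Big).
\]
The first component is at most $p$, with equality exactly when $d_p\ge1$. In that case $d_t\ge p-t+1$, so the second component is at most $-p^2$. Equality then holds exactly when all $j_t=k$. Since $\|E_{hk}\|=(p,-p^2)$, formulas \eqref{off} and \eqref{on} give
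\[
E_{hk}(\bz)\circ A(f)\equiv\pm v^*[a_{hk}+1]\,(A+E_{hk})(f^{\be_k})\pmod{\cU_{<\|A\|+\|E_{hk}\|}}.
\]
Repeating this proves \eqref{lead}. By induction on $d$, the $\mathfrak m^A\circ O(\bj)$ with $\|A\|\le d$ form a basis of $\cU_{\le d}$. By the last display, left multiplication by such an element raises the filtration by at most $d$.
\end{proof}

\section{The main result}

We now connect $\cU$ with $U$ through the action on tensor space.

\begin{lemma}\label{Phi}
There is a superalgebra homomorphism $\Phi\colon U\to(\wS,\circ)$ with
\[
\Phi(K_i)=O(\be_i),\qquad\Phi(\ell_{hk})=(-1)^{\hat h\hat k}c\,E_{hk}(\be_h).
\]
\end{lemma}

\begin{proof}
Fix $r$. Put $Y_1=T_1\cdots T_{r-1}\rho^{-1}$ and $Y_{p+1}=T_p^{-1}Y_pT_p^{-1}$, so that $Y_r^{-1}=T_{r-1}\cdots T_1\rho$. By the Bernstein presentation \cite{Lu}, the $Y_p$ commute, $Y_p$ commutes with $T_s$ for $p\ne s,s+1$, and the Laurent monomials in the $Y_p$ form a basis of $H$ as a right module over the finite Hecke algebra. By the proof of Lemma \ref{schur}, $\Omega^{\otimes r}$ is induced from the module $V^{\otimes r}$ of the finite Hecke algebra. Hence
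\[
\Omega^{\otimes r}=\cZ[Y_1^{\pm1},\dots,Y_r^{\pm1}]\otimes V^{\otimes r}.
\]
Let $\st_p$ be the $\cZ[Y^{\pm1}]$-linear operator given by \eqref{T} on the factors $p,p+1$ of a tensor power of $V$. In this proof $\check R_p(u)=\st_p+cu/(1-u)$. If $s_p$ interchanges the variables $Y_p$ and $Y_{p+1}$, then $T_pY_p=Y_{p+1}T_p+cY_p$ gives
\begin{equation}\label{DL}
T_p=\check R_p(Y_p/Y_{p+1})\,s_p+\frac{cY_p}{Y_p-Y_{p+1}}.
\end{equation}

On $r+1$ tensor factors, define the rational functions
\begin{align*}
\mathbb L(z)&=\check R_r(zY_r)\cdots\check R_1(zY_1)\colon\ V\otimes\Omega^{\otimes r}\to\Omega^{\otimes r}\otimes V,\\
\mathbb L'(z)&=\check R_1(z^{-1}Y_1^{-1})\cdots\check R_r(z^{-1}Y_r^{-1})\colon\ \Omega^{\otimes r}\otimes V\to V\otimes\Omega^{\otimes r}.
\end{align*}
By \eqref{YB} and \eqref{DL}, $\mathbb L(z)$ commutes with $H$. By \eqref{YB}, $\mathbb L'(z)^{-1}=\mathbb L(z)/\prod_p\kappa(zY_p)$, so $\mathbb L'(z)$ also commutes with $H$. Let $\mathbb L^+$ be the expansion of $\mathbb L$ at $z=0$, and $\mathbb L^-$ the expansion of $\mathbb L'^{-1}$ at $z=\infty$. We define the images of the generators in $\cS(r)$, for which we keep the same symbols, by
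\[
\mathbb L^\pm(z)(e_a\otimes\xi)=(-1)^{\hat a\hat\xi}\sum_b\xi\,l^\pm_{ba}(z)\otimes e_b.
\]

\emph{The relations} (QL2). Repeated use of \eqref{YB} gives
\[
\check R(w/z)\,(\mathbb L(w)\otimes1)(1\otimes\mathbb L(z))=(\mathbb L(z)\otimes1)(1\otimes\mathbb L(w))\,\check R(w/z).
\]
Clear the denominators. Each of $\mathbb L^\pm$ is the numerator of $\mathbb L$ times a scalar series symmetric in the $Y_p$. So the cleared identity holds with either expansion in each variable. The operator $(\mathbb L(w)\otimes1)(1\otimes\mathbb L(z))$ sends $e_a\otimes e_{a'}\otimes\xi$ to
\[
(-1)^{(\hat a+\hat a')\hat\xi}\sum_{b,b'}(-1)^{\hat a(\hat a'+\hat b')}\,\xi\,l_{b'a'}(z)\,l_{ba}(w)\otimes e_b\otimes e_{b'}.
\]
The sum is obtained by applying $L_2(z)L_1(w)$ to $1\otimes e_a\otimes e_{a'}$ and letting the coefficients act on $\xi$. Hence
\[
(zT-wT^{-1})L_2(z)L_1(w)=L_2(w)L_1(z)(zT-wT^{-1})
\]
for all choices of signs. Multiplying on the right by $P$ gives (QL2).

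\emph{The images.} If $T_p^{-1}y=y'T_p$, then clearing denominators shows that
\begin{equation}\label{g}
T_p^{-1}\frac y{1-y}=\frac{y'}{1-y'}\Big(T_p+\frac{cy}{1-y}\Big).
\end{equation}
This applies to $(y,y')=(zY_p,zY_{p+1})$ and to $(y,y')=(z^{-1}Y_{p+1}^{-1},z^{-1}Y_p^{-1})$. Put $g_p=zY_p/(1-zY_p)$. On vectors not involving $Y_p$ and $Y_{p+1}$, the operators $T_p$ and $\st_p$ agree. So \eqref{g} and induction give, on $V^{\otimes(r+1)}$,
\[
g_p\,\check R_{p-1}(zY_{p-1})\cdots\check R_1(zY_1)=T_{p-1}^{-1}\cdots T_1^{-1}g_1.
\]
Telescoping the product $\mathbb L(z)$ and arguing symmetrically for $\mathbb L'(z)$, we obtain on $V^{\otimes(r+1)}$
\begin{align*}
\mathbb L(z)&=\st_r\cdots\st_1+c\sum_{p=1}^rT_{p-1}^{-1}\cdots T_1^{-1}\,\frac{zY_1}{1-zY_1}\,\st_r\cdots\st_{p+1},\\
\mathbb L'(z)&=\st_1\cdots\st_r+c\sum_{p=1}^rT_p^{-1}\cdots T_{r-1}^{-1}\,\frac{z^{-1}Y_r^{-1}}{1-z^{-1}Y_r^{-1}}\,\st_1\cdots\st_{p-1}.
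\end{align*}
Here the $T$'s act on the factor $\Omega^{\otimes r}$ of the target.

Write $\bi_\la=(i_1,\dots,i_r)$, and let $\bi[p,j]$ be this word with $i_p$ replaced by $j$. Let $\pi_{<p}$ and $\pi_{>p}$ be the total parities of the letters before and after position $p$. Let $n_{<p}$ and $n_{>p}$ be the numbers of letters equal to $i_p$ before and after position $p$.

Apply the $p$th summand of $\mathbb L(z)$ to $e_a\otimes e_\la$. The $\st$'s move $i_p$ to the last place. Then $Y_1^s$, for $s\ge1$, changes the first letter $a$ to $a+sN$. This letter is now the largest, and the $T^{-1}$'s move it to position $p$. In the term $\st_r\cdots\st_1$, the second summand of \eqref{T} can be taken at most once, at a letter $i_p<a$. This supplies the terms with $s=0$ below. For $\mathbb L'(z)$ the computation is the mirror image: $Y_r^{-s}$ changes the last letter $a$ to $a-sN$, which is then the smallest. We obtain
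\begin{align*}
\mathbb L^+(z)(e_a\otimes e_\la)={}&(-1)^{\hat a\hat e_\la}v_a^{\la_a}\,e_\la\otimes e_a\\
&+c\sum_{p,s:\ a+sN>i_p}z^s(-1)^{\hat a\pi_{<p}+\hat i_p\pi_{>p}}\,v_{i_p}^{n_{>p}}\,e_{\bi[p,a+sN]}\otimes e_{i_p},\\
\mathbb L'(z)(e_\la\otimes e_a)={}&(-1)^{\hat a\hat e_\la}v_a^{\la_a}\,e_a\otimes e_\la\\
&+c\sum_{p,s:\ a-sN<i_p}z^{-s}(-1)^{\hat i_p\pi_{<p}+\hat a\pi_{>p}}\,v_{i_p}^{n_{<p}}\,e_{i_p}\otimes e_{\bi[p,a-sN]}.
\end{align*}
By \eqref{inverse}, $\mathbb L'(z)$ followed by the super flip sends $\xi\otimes e_a$ to $\sum_b\xi\,l'_{ba}(z)\otimes e_b$. So the constant terms of $l^+$ and $l'$ are upper and lower triangular respectively, with diagonal entries $O(\be_a)$. This proves (QL1). For the root vectors we read off
\[
e_\la\,\ell_{hk}=(-1)^{\hat h\hat k}c\sum_{p:\ i_p=h}(-1)^{(\hat h+\hat k)\pi_{>p}}\,v_h^{n_p}\,e_{\bi[p,k]},
\]
where $n_p=n_{>p}$ if $k>h$ and $n_p=n_{<p}$ if $k<h$. On the other hand, let $\mu=\la-\be_h$. Then $n_{<p}+n_{>p}=\mu_h$, and the word $\bi[p,k]$ has $\mu_h-n_p$ ascents in its $h$th block. By \eqref{label}, the last sum equals $v_h^{\mu_h}\gamma(X^{[E_{hk}+\mu]})$. This is the required formula in degree $r$.
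\end{proof}

\begin{theorem}\label{main}
For all $m,n$ with $m+n\ge1$ and every parity sequence, $\cS$ and $\wS$ are $U$-supermodules under
\[
K_i.X^{[A]}=v_i^{\ro(A)_i}X^{[A]},\qquad \ell_{hk}.F=(-1)^{\hat h\hat k}c\,v_h^{-1}K_h.(D_{hk}F).
\]
The submodule of $\wS$ generated by $O(\bz)$ is $\cU$, and the map
\[
U\longrightarrow\cU,\qquad u\longmapsto u.O(\bz),
\]
is an isomorphism, both of $U$-supermodules and of superalgebras.
\end{theorem}

\begin{proof}
Define $u.F=\Phi(u)\circ F$. Since $E_{hk}(\be_h)=v_h^{-1}O(\be_h)\circ E_{hk}(\bz)$, Lemma \ref{Phi} and Theorem \ref{product} give the stated action. Moreover, $u.O(\bz)=\Phi(u)$. By \eqref{K}, $\Phi(\ell^AK^\bj)$ is a nonzero scalar multiple of $\mathfrak m^A\circ O(\bj+\ro(A))$. By Lemma \ref{tri}, $\Phi$ therefore maps the spanning family of Lemma \ref{span} bijectively onto a basis of $\cU$. Hence it is an isomorphism onto $\cU$.
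\end{proof}

From now on we identify $U$ with $\cU$.

\begin{corollary}
The quantum loop superalgebra $U$ has the basis $\{A(\bj)\mid A\in M^\mp,\ \bj\in\Z^N\}$. It is generated by the basis elements $O(\pm\be_i)=K_i^{\pm1}$ and $E_{hk}(\bz)$. The product of any two basis elements is given by \eqref{BA}--\eqref{on}.
\end{corollary}

\begin{remark}\label{finite}
Call $A$ \emph{finite} if the nonzero entries in its rows $1,\dots,N$ lie in columns $1,\dots,N$. The $D_{hk}$ with $h,k\in[1,N]$ preserve the span of the $A(\bj)$ with $A$ finite. By the proof of Lemma \ref{tri}, this span is the subalgebra generated by the $l^{\pm(0)}_{ij}$. For the standard parity, that subalgebra is $U_v(\gl_{m|n})$ \cite[Prop.~3.3]{Zh}, and its Chevalley generators act by
\[
E_h=\sum_j\sx^+_{hj}\,\partial^+_{h+1,j},\qquad F_h=\sum_j\sx^-_{h+1,j}\,\partial^-_{hj}.
\]
Now order the factors of $X^{[A]}$ by columns, reading the first $m$ columns downwards and the others upwards. This changes the basis only by signs, and the two operators become those of \cite[Lemma 3.3]{DZ}. Thus Theorem \ref{main} contains \cite[Thm 5.3]{DZ}. For $n=0$, it is a version of the realisation in \cite{DF1}, with root vectors in place of semisimple generators.
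\end{remark}

\section{The Lusztig form and its specialisations}

For $\bj\in\{0,1\}^N$ and $\mu\in\N^N$, define $\beta_{\bj,\mu}\in\cF$ by
\[
\beta_{\bj,\mu}(\la)=\chi^\bj(\la)\prod_{i=1}^N\frac{[\la_i][\la_i-1]\cdots[\la_i-\mu_i+1]}{[\mu_i]^!}.
\]
Let $\cF_\cZ$ be the $\cZ$-span of these functions. Let $U_\cZ$ be the span of the $A(f)$ with $A\in M^\mp$ and $f\in\cF_\cZ$.

Say that $f\in\cF$ has \emph{type} $\pi\in\Z_2^N$ if it involves only characters $\chi^\bj$ with $\bj\equiv\pi$. For each $\mu$, exactly one $\beta_{\bj,\mu}$ has type $\pi$. These functions form a basis of the functions of type $\pi$: in one variable, each increase of $\mu$ brings in exactly one new power of $\chi$, alternately at the top and at the bottom. Moreover, $\beta_{\bj,\mu}$ takes values in $\cZ$ on $\Z^N$, vanishes at $\la\in\N^N$ unless $\la\ge\mu$, and is a unit at $\la=\mu$. By this triangularity,
\begin{equation}\label{int}
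\text{a function $f$ of a single type lies in $\cF_\cZ$ if and only if $f(\N^N)\subseteq\cZ$.}
\end{equation}
In particular, $\cF_\cZ$ is a ring, and each shift $f\mapsto f^\mu$ is an automorphism of it.

\begin{theorem}\label{integral}
The lattice $U_\cZ$ is a $\cZ$-subalgebra of $U$. Each of the families
\[
A(\beta_{\bj,\mu})\qquad\text{and}\qquad\prod_{(h,k)}(a_{hk}E_{hk})(\bz)\circ O(\beta_{\bj,\mu}),
\]
with $A\in M^\mp$, $\bj\in\{0,1\}^N$ and $\mu\in\N^N$, is a $\cZ$-basis of it. For every $r$, projection onto degree $r$ is a surjective homomorphism $U_\cZ\to\cS(r)_\cZ$.
\end{theorem}

\begin{proof}
The first family is a basis by definition. Let $\cU^\pi$ be the span of the $A(\bj)$ with
\[
\bj+\sum_{i>t}a_{it}(\be_i+\be_t)\equiv\pi\pmod 2.
\]
By \eqref{off} and \eqref{on}, the basic operators are homogeneous for this $\Z_2^N$-grading, with the following degrees:
\[
\begin{array}{c|c|c|c|c}
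\sx^+_{ij}&\partial^+_{ij}&\sx^-_{ij}&\partial^-_{ij}&\sk_{ij}\\ \hline
\delta_{j\le i}\be_j&\delta_{j<i}\be_j&\be_i+\delta_{j<i}\be_j&\be_i+\delta_{j\le i}\be_j&\delta_{j=i}\be_j
\end{array}
\]
So $\sL^\pm_i(b,a)$ has the degree of $\partial^\pm_{ib}\sx^\pm_{ia}$, even when $b=a$. The product $\sx^+_{ij}\partial^+_{i+1,j}$ has degree $0$, and $\sx^-_{ij}\partial^-_{i-1,j}$ has degree $\be_i+\be_{i-1}$. Hence all terms of $D_{hk}$ have the same degree, namely $0$ if $h<k$ and $\be_h+\be_k$ if $h>k$. Left multiplication by $O(\bj)$ is also homogeneous. Since the $E_{hk}(\bz)$ and $O(\bj)$ generate $\cU$, the grading is an algebra grading. By \eqref{int},
\[
U_\cZ=\bigoplus_\pi\big(\cU^\pi\cap\wS_\cZ\big).
\]
As $\wS_\cZ$ is closed under $\circ$, so is $U_\cZ$.

By \eqref{lead}, $(aE_{hk})(\bz)$ and $\pm v^*E_{hk}(\bz)^a/[a]^!$ agree modulo lower terms. The filtration is multiplicative, so for $f\in\cF_\cZ$,
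\[
\prod_{(h,k)}(a_{hk}E_{hk})(\bz)\circ O(f)\equiv\pm v^*A(f^{\co(A)})\pmod{\cU_{<\|A\|}}.
\]
Both sides lie in $U_\cZ$, and hence so do the lower terms. Induction on $\|A\|$ shows that the second family is a basis. Finally, if $X^{[A+\mu]}$ has degree $r$, then it is the component of degree $r$ of $A(\beta_{\bz,\mu})$. This gives the surjectivity.
\end{proof}

\begin{remark}
Let $h,i,k\in[1,N]$, with $i$ strictly between $h$ and $k$. Then \eqref{Dhk} gives
\[
E_{hk}(\bz)=E_{hi}(\bz)\circ E_{ik}(\bz)-(-1)^{(\hat h+\hat i)(\hat i+\hat k)}v_i^{-1}E_{ik}(\bz)\circ E_{hi}(\bz).
\]
For distinct $h,k\in[1,N]$ it also gives $(aE_{hk})(\bz)=E_{hk}(\bz)^a/[a]^!$. So the finite part of $U_\cZ$ is generated by the $K_i^{\pm1}$, their Gaussian binomials, and the divided powers of the quantum root vectors. It is therefore the Lusztig form of $U_v(\gl_{m|n})$, in which multiplication by divided powers was studied in \cite{DG2}. For $n=0$, compare \cite{Fu,DF2}.
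\end{remark}

Let $\Bbbk$ be a field, made into a $\cZ$-algebra by $v\mapsto q\in\Bbbk^\times$. Then $U_\Bbbk=U_\cZ\otimes\Bbbk$ acts on $\wS_\Bbbk=\prod_r(\cS(r)_\cZ\otimes\Bbbk)$. For finite $\gl_n$ and $q$ of odd order, the next result is due to Fu \cite{Fu}.

\begin{theorem}\label{special}
If $q$ is not a root of unity of odd order, then $u\mapsto u.O(\bz)$ identifies the regular representation of $U_\Bbbk$ with a submodule of $\wS_\Bbbk$. If $q$ has odd order $l\ge1$, the kernel of this map is nonzero and is the ideal generated by the central elements $K_i^l-1$, $1\le i\le N$.
\end{theorem}

\begin{proof}
Let $I$ be the kernel of the evaluation map from $\cF_\cZ\otimes\Bbbk$ to the $\Bbbk$-valued functions on $\N^N$. The kernel in question is $\bigoplus_AA(I)$. The ring $\cF_\cZ$ is a tensor product of $N$ rings in one variable, and evaluation respects this decomposition. So it suffices to find $I$ for one variable $\chi$. Write $\cF_\cZ\otimes\Bbbk=\cF^0\oplus\cF^1$ according to type. By the triangularity of the $\beta_{\bj,\mu}$, evaluation is injective on each summand.

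Suppose that $q$ is not of odd order, so that no even power of $q$ equals an odd power. Let $\mathsf s$ be the shift $\la\mapsto\la+1$ on functions. The image of an element of $\cF^0$ is killed by a product of operators $\mathsf s-q^{2a}$, and the image of an element of $\cF^1$ by a product of operators $\mathsf s-q^{2a+1}$. Both statements follow by specialisation from $\cZ$. The two polynomials in $\mathsf s$ are coprime, so the images of $\cF^0$ and $\cF^1$ meet only in $0$. Hence $I=0$.

Suppose that $q$ has odd order $l$. Then $\cF^1=\chi^l\cF^0$, and $\chi^l$ evaluates to $1$. Hence $I=(\chi^l-1)\cF^0$, which is nonzero and is the ideal generated by $\chi^l-1$. Finally, $K_i^l\circ A(f)=A(\chi_i^lf)=A(f)\circ K_i^l$ in $U_\Bbbk$. The description of the kernel follows.
\end{proof}

\begin{remark}
The exception disappears if $U_\cZ$ is enlarged to the subalgebra $\cU\cap\wS_\cZ$, which contains, for example, $(K_i-1)/(v-1)$. Indeed, the functions
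\[
g_\mu=\prod_{i=1}^N\chi_i^{-\lfloor\mu_i/2\rfloor}\prod_{s=0}^{\mu_i-1}\frac{\chi_i-v_i^s}{v_i^{\mu_i}-v_i^s}\qquad(\mu\in\N^N)
\]
form a basis of $\cF$, again because each step brings in one new power of $\chi_i$. On $\N^N$ they take values in $\cZ$, vanish unless $\la\ge\mu$, and are units at $\la=\mu$. So the $A(g_\mu)$ form a $\cZ$-basis of $\cU\cap\wS_\cZ$. By the same triangularity, their images as power series remain linearly independent over every commutative $\cZ$-algebra. The regular representation of this larger form is therefore realised over every such ring.
\end{remark}

\end{document}
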